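\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\expe{\mathbb{E}}
\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\bD{\mathbf{D}}
\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\allowdisplaybreaks

\begin{document}
\sloppy

\title{Reliability of Hypothesis Testing Under Arbitrary Exponential Tail Constraints on the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error exponents of tests among $M$ simple hypotheses on a general alphabet are characterized when an arbitrary exponential bound is imposed on the tail of the sample size at every time and under every hypothesis. The almost-fixed-length theorem of Lalitha and Javidi is the case of two hypotheses, a finite alphabet and a single time. The characterization also answers their question about tests whose sample size has a bounded exponential moment. For both classes, under explicit conditions, the optimal error probabilities are then determined to within a factor $1+o(1)$. Under the moment constraint, neither Wald's test nor any test with a bounded number of phases is optimal in general.
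\end{abstract}

\section{Introduction}

The reliability of a test depends on how much freedom it has in deciding when to stop. With exactly $n$ samples, one error exponent can be raised only at the expense of another \cite{Blahut,Tuncel}. With $n$ samples on average, the sequential probability ratio test (SPRT) removes this conflict \cite{WW}. Lalitha and Javidi \cite{LJ16} studied an intermediate class, in which the sample size $\tau$ exceeds $n$ with probability at most $e^{-\gamma n}$. They found its error exponents for two hypotheses on a finite alphabet, and left two questions open. The first concerns the effect of a cap $\tau\le Kn$. The second asks for the optimal exponents under the risk-averse constraint $\frac1\theta\log\expe[e^{\theta\tau}]\le n$.

The same authors later gave matching bounds for binary tests with a cap \cite{LJ20}. Zhou, Diao and Bai \cite{ZDB} derived achievable exponents for two-phase tests among $M$ hypotheses on a finite alphabet, and compared them with the sequential optimum. Li and Tan \cite{LT} found second-order terms for binary tests when either $\expe[\tau]\le n$ or $\P(\tau>n)$ is bounded by a constant. To our knowledge the second question has remained open, and almost-fixed-length tests have been analyzed only at the level of exponents.

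This paper makes three contributions. Theorem~\ref{thm:main} gives the region of all $M(M-1)$ error exponents under any family of exponential bounds on the tail of $\tau$, assuming only that the pairwise divergences are finite and positive. Theorem~\ref{thm:mom} answers the second question for every $\theta>0$ and every $M$. Theorems~\ref{thm:afl} and~\ref{thm:momexact} go beyond exponents: at the corner points of the two regions they identify the polynomial prefactors and the exact set of feasible constants.

Several ingredients come from earlier work. Stopping on generalized likelihood ratios goes back to Schwarz \cite{Schwarz}, and Lemma~\ref{lem:proj} is a form of the Pythagorean inequality for log-convex families \cite{CM}. As in \cite{LJ16}, which builds on \cite{GHVK,Sason}, the converse treats a truncated test as a test with a rejection option. Converging linear boundaries are due to Anderson \cite{Anderson} and Lorden \cite{Lorden76}, and combinations of one-sided tests with overshoot corrections appear in \cite{Lorden77}; these papers minimize expected sample sizes. Exponential delay costs were studied in change detection by Poor \cite{Poor}, and exponentially discounted rewards for one-sided tests by Clerico et al.\ \cite{CWAR}. Lemma~\ref{lem:onesided} uses the running-maximum method of optimal stopping; see \cite{CI}.

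\underline{Notation:} We write $[M]=\{1,\dots,M\}$ and $a^+=\max\{a,0\}$, and $\Delta$ is the probability simplex in $\mathbb R^M$. Inequalities between arrays, and the addition of a scalar to an array, are entrywise. The relation $a_n\sim b_n$ means $a_n/b_n\to1$. The Kullback--Leibler divergence is $D(\cdot\|\cdot)$. A distribution and the law of an i.i.d.\ sequence drawn from it share one symbol, and $p(X^m)=\prod_{l\le m}p(X_l)$.

\section{Problem Formulation}

Let $M\ge2$. The samples $X_1,X_2,\dots$ are i.i.d.\ on an arbitrary measurable space, and the hypotheses are
\[
H_i: X\sim\P_i,\qquad i\in[M].
\]
We assume throughout that $0<D(\P_i\|\P_j)<\infty$ for $i\ne j$. The $\P_i$ then have positive densities $p_i$ with respect to a common measure, which we omit from integrals. For a distribution $\Q$, put $D_i(\Q)=D(\Q\|\P_i)$ and $\bD(\Q)=(D_i(\Q))_{i\in[M]}$. Put also
\[
S_{ij}(m)=\log\frac{p_j(X^m)}{p_i(X^m)}.
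\]

Let $\cF_m$ be generated by $X^m$ and an independent random seed. A \emph{test} consists of a stopping time $\tau$, almost surely finite under each $\P_i$, and a partition of $\{\tau<\infty\}$ into events $A_1^\tau,\dots,A_M^\tau\in\cF_\tau$. It accepts $H_j$ on $A_j^\tau$. A sequence of tests indexed by $n$ \emph{attains} an array $E=(E_{ij})_{i\ne j}$ of positive numbers if
\[
\liminf_{n\to\infty}-\tfrac1n\log\P_i(A_j^\tau)\ge E_{ij},\qquad i\ne j.
\]
Constraints on $\tau$ are required to hold for all large $n$.

\begin{definition}
For $\lambda\in\Delta$, the tilted distribution $\P^{(\lambda)}$ has density
\[
p^{(\lambda)}=e^{-\psi(\lambda)}\prod_k p_k^{\lambda_k},\qquad
\psi(\lambda)=\log\int\prod_k p_k^{\lambda_k}.
\]
The one with density proportional to $p_i^sp_j^{1-s}$ is denoted by $\P_{ij}^{(s)}$. The Chernoff exponent is
\[
D^*=\min_{i\ne j}\max_{s\in[0,1]}\Big(-\log\int p_i^sp_j^{1-s}\Big)>0.
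\]
\end{definition}

Each $\log(p_a/p_b)$ is integrable under each $\P_k$, and $\prod_kp_k^{\lambda_k}\le\sum_kp_k$. By dominated convergence, $\psi$ is continuously differentiable, hence Lipschitz, on $\Delta$, and $\lambda\mapsto\bD(\P^{(\lambda)})$ is continuous. Let $\bar D=\max_{i,\lambda}D_i(\P^{(\lambda)})<\infty$. If $D_k(\Q)<\infty$ whenever $\lambda_k>0$, then
\begin{equation}\label{eq:var}
\sum_{k:\lambda_k>0}\lambda_kD_k(\Q)+\psi(\lambda)=D(\Q\|\P^{(\lambda)})\ge0.
\end{equation}
In particular, every $\Q$ satisfies
\begin{equation}\label{eq:chernoff}
\max\{D_i(\Q),D_j(\Q)\}\ge D^*,\qquad i\ne j.
\end{equation}

\underline{Almost-Fixed-Length Hypothesis Testing:} Given $\gamma>0$, the sample size must be bounded by a polynomial in $n$ and satisfy
\begin{equation}\label{eq:afl}
\P_i(\tau>n)\le e^{-\gamma n},\qquad i\in[M].
\end{equation}
Let $\cR_\gamma$ be the set of attainable arrays, and let $\cR_{FD}$ be the corresponding set under the constraint $\tau\le n$.

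As $s$ runs over $[0,1]$, $D_j(\P_{ij}^{(s)})$ increases strictly from $0$ and $D_i(\P_{ij}^{(s)})$ decreases strictly to $0$. For $\gamma<D^*$ we may therefore define $s_{ij}\in(0,1)$, $\Q_{ij}=\P_{ij}^{(s_{ij})}$ and $E_{ij}(\gamma)$ by
\[
D_j(\Q_{ij})=\gamma,\qquad E_{ij}(\gamma)=D_i(\Q_{ij}).
\]
By \eqref{eq:chernoff}, $E_{ij}(\gamma)>\gamma$.

\begin{fact}[Lalitha and Javidi \cite{LJ16}]\label{fact:LJ}
For $M=2$, a finite alphabet and $0<\gamma<D^*$,
\[
\cR_\gamma=\cR_{FD}\cup\{E:E\le E(\gamma)\}.
\]
For $\gamma\ge D^*$, $\cR_\gamma=\cR_{FD}$.
\end{fact}

\underline{Risk-Averse Hypothesis Testing:} Given $\theta>0$, the constraint proposed in \cite{LJ16} is
\begin{equation}\label{eq:mom}
\expe_i[e^{\theta\tau}]\le e^{\theta n},\qquad i\in[M].
\end{equation}
Let $\cR^\theta$ be the set of attainable arrays.

\underline{Tail-Constrained Hypothesis Testing:} A \emph{profile} $g$ is any collection of functions $g_i:(0,\infty)\to[0,\infty]$, $i\in[M]$. No regularity is assumed. Let $\cR(g)$ be the set of arrays attainable subject to
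\begin{equation}\label{eq:profile}
\P_i(\tau>tn)\le e^{-ng_i(t)}\quad\text{for all } t>0,\ i\in[M].
\end{equation}
The value $g_i(t)=0$ imposes nothing, and $g_i(t)=\infty$ imposes a hard deadline.

\begin{example}\label{ex:gauss}
Let $\P_1=\mathcal N(0,1)$ and $\P_2=\mathcal N(\sqrt{2D},1)$. Then $\bD(\P_{21}^{(s)})=(Ds^2,D(1-s)^2)$. The best common value of the two exponents is $D^*=D/4$ for fixed-length tests and $D$ for tests with $\expe_i[\tau]\le n$. Its value under \eqref{eq:mom} is computed below.
\end{example}

\section{Main Results}

Think of a vector $z\in[0,\infty]^M$ as listing the evidence against each hypothesis. Accepting $H_j$ calls for evidence $E_{ij}$ against every other $H_i$. The vectors that permit no decision form the set
\[
\cU(E)=\{z:\ \forall j\ \exists i\ne j \text{ such that } z_i<E_{ij}\}.
\]
Decreasing a coordinate keeps a vector in this set. With $\inf\emptyset=\infty$, define
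\begin{equation}\label{eq:G}
G_i(t,E)=\inf_{\Q}\{tD_i(\Q):\ t\bD(\Q)\in\cU(E)\}.
\end{equation}
Let $K_E=\max_{i\ne j}E_{ij}/D^*$. For $t\ge K_E$ the set in \eqref{eq:G} is empty, as one sees by applying \eqref{eq:chernoff} with $j$ minimizing $D_j(\Q)$.

\begin{theorem}\label{thm:main}
For every profile $g$,
\[
\cR(g)=\{E:\ g_i(t)\le G_i(t,E)\ \text{for all } i,t\}.
\]
The infimum in \eqref{eq:G} may be restricted to tilted distributions. Moreover, for each $E$, a single sequence of tests attains $E$, has $\tau\le K_En$, and satisfies \eqref{eq:profile} with $g_i(t)=G_i(t,E)$.
\end{theorem}

Thus, once the error exponents are fixed, one test has the best tail exponent at all times and under all hypotheses.

\begin{corollary}\label{cor:afl}
An array $E$ lies in $\cR_\gamma$ if and only if
\begin{equation}\label{eq:Rgamma}
\bD(\P^{(\lambda)})\notin\cU(E)\ \text{ whenever }\ \min_iD_i(\P^{(\lambda)})<\gamma.
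\end{equation}
It lies in $\cR_{FD}$ if and only if $\bD(\P^{(\lambda)})\notin\cU(E)$ for all $\lambda$. Under the additional cap $\tau\le Kn$ with $K>1$, the region is $\cR_\gamma\cap K\cR_{FD}$. Two phases suffice, with or without the cap.
\end{corollary}

On finite alphabets, the fixed-length region is due to Tuncel \cite{Tuncel} and the binary capped problem is treated in \cite{LJ20}. To recover Fact~\ref{fact:LJ}, note that for $M=2$ the values of $s$ with $\bD(\P_{21}^{(s)})\in\cU(E)$ form a relatively open interval. This interval is empty exactly when $E\in\cR_{FD}$. Otherwise \eqref{eq:Rgamma} asks that both divergences be at least $\gamma$ on it, which means $\gamma<D^*$ and $E\le E(\gamma)$.

The next theorem replaces the factor $e^{o(n)}$ that Fact~\ref{fact:LJ} leaves undetermined at its corner by $1+o(1)$. Let $V_{ij}$ be the variance of $\log(p_j/p_i)$ under $\Q_{ij}$, and set
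\[
\rho_{ij}=\frac{s_{ij}}{1-s_{ij}},\qquad
\kappa_{ij}=\frac{(2\pi V_{ij})^{-1/(2s_{ij})}}{(1-s_{ij})\,s_{ij}^{1/\rho_{ij}}}.
\]

\begin{theorem}\label{thm:afl}
Let $0<\gamma<D^*$. Suppose that each $\log(p_j/p_i)$, $i\neq j$, is non-lattice, and that for each $j$ the distributions $\Q_{ij}$, $i\ne j$, are distinct. Given constants $c_{ij}>0$, there are $\gamma$-almost-fixed-length tests with
\[
\P_i(A_j^\tau)\le(c_{ij}+o(1))\,n^{-1/(2s_{ij})}e^{-nE_{ij}(\gamma)},\quad i\ne j,
\]
if and only if
\[
\sum_{i\ne j}(\kappa_{ij}/c_{ij})^{\rho_{ij}}\le1\quad\text{for every } j.
\]
Two phases suffice.
\end{theorem}

The proof is in Appendix~A. For $M=2$ the distinctness assumption is vacuous and the condition reads $c_{ij}\ge\kappa_{ij}$. Each error then matches that of the fixed-length Neyman--Pearson test of level $e^{-\gamma n}$, whose refined asymptotics are classical (see \cite{LK}). For $M\ge3$ the constants must be traded against each other.

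We turn to the risk-averse constraint.

\begin{theorem}\label{thm:mom}
For every $\theta>0$, an array $E$ lies in $\cR^\theta$ if and only if, for all $\lambda\in\Delta$,
\begin{equation}\label{eq:Rtheta}
\max_j\min_{i\ne j}\frac{D_i(\P^{(\lambda)})}{E_{ij}}
+\min_i\frac{D_i(\P^{(\lambda)})}{\theta}\ge1.
\end{equation}
\end{theorem}

In Example~\ref{ex:gauss}, the best common exponent is therefore the minimum of $\theta D(1-s)^2/(\theta-Ds^2)$ over $s\in[0,\frac12]$ with $Ds^2<\theta$. The minimizer is $s=\min\{\theta/D,\frac12\}$, and the exponent equals
\[
\begin{cases}
D-\theta,&\theta\le D/2,\\
\theta D/(4\theta-D),&\theta\ge D/2.
\end{cases}
\]
It decreases from the sequential value $D$ to the fixed-length value $D/4$.

For small $\theta$ the region has a corner given by R\'enyi divergences. Recall that $R_s(\P_i\|\P_j)=\frac1{s-1}\log\int p_i^sp_j^{1-s}$ increases strictly and continuously from $0$ to $D(\P_i\|\P_j)$ on $0<s<1$. For $\theta<\min_{i\ne j}D(\P_i\|\P_j)$, let $s_{ij}^*$ solve $R_s(\P_i\|\P_j)=\theta$, and put
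\begin{align*}
\rho_{ij}^*&=\frac{s_{ij}^*}{1-s_{ij}^*},&
E_{ij}^*&=\frac{\theta}{\rho_{ij}^*}=R_{1-s_{ij}^*}(\P_j\|\P_i),\\
\Q_{ij}^*&=\P_{ij}^{(s_{ij}^*)},&
t_{ij}^*&=E_{ij}^*/D_i(\Q_{ij}^*).
\end{align*}
Call such a $\theta$ \emph{moderate} if
\begin{equation}\label{eq:C}
\theta(t_{ij}^*-1)<E_{jk}^*\quad\text{for all } j \text{ and all } i,k\ne j.
\end{equation}
All small $\theta$ are moderate, because $t_{ij}^*\to1$ and $E_{jk}^*\to D(\P_k\|\P_j)$ as $\theta\to0$. In Example~\ref{ex:gauss}, \eqref{eq:C} reads $\theta<D/2$.

\begin{corollary}\label{cor:corner}
Let $\theta$ be moderate. Then $E^*$ is a maximal element of $\cR^\theta$. Subject to \eqref{eq:mom}, it cannot be attained with a bounded number of phases, even if the length of each phase is chosen from earlier samples. For $M=2$ it cannot be attained by SPRTs.
\end{corollary}

A test that does attain $E^*$ is built from the random walks
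\[
L_{ij}(m)=(1-s_{ij}^*)\big(S_{ij}(m)+\theta m\big).
\]
It accepts $H_j$ once every $L_{ij}$, $i\ne j$, has crossed a level $nE_{ij}^*+O(1)$. For $M=2$, its two log-likelihood boundaries each move inward by $\theta$ per sample. Let $W_{ij}$ be the first strictly positive value of $L_{ij}$. Taking expectations under $\Q_{ij}^*$, set
\[
u_{ij}=\frac{1-\expe[e^{-W_{ij}}]}{\expe[W_{ij}]},\qquad
v_{ij}=\frac{\expe[e^{\rho_{ij}^*W_{ij}}]-1}{\rho_{ij}^*\,\expe[W_{ij}]},
\]
and $\kappa_{ij}^*=u_{ij}v_{ij}^{1/\rho_{ij}^*}$.

\begin{theorem}\label{thm:momexact}
Let $\theta$ be moderate, and suppose that no $L_{ij}(1)$ is concentrated on the integer multiples of a single number. Given constants $c_{ij}>0$, there are tests satisfying \eqref{eq:mom} with
\[
\P_i(A_j^\tau)\le(c_{ij}+o(1))\,e^{-nE_{ij}^*},\qquad i\ne j,
\]
if and only if
\[
\sum_{i\ne j}(\kappa_{ij}^*/c_{ij})^{\rho_{ij}^*}\le1\quad\text{for every } j.
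\]
\end{theorem}

The assumption on $L_{ij}(1)$ excludes at most countably many $\theta$, even for Bernoulli samples. Indeed, if $a\ne a'$ are support points of $\log(p_j/p_i)$, its failure forces $(a+\theta)/(a-a')$ to be rational. Theorem~\ref{thm:mom} and Corollary~\ref{cor:corner} are proved in Appendix~B, and Theorem~\ref{thm:momexact} in Appendix~C. The rest of this section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:afl}.

\subsection{Achievability: A Tilted Likelihood Ratio Test}

The method of types is unavailable on a general alphabet. We measure the evidence against $H_i$ instead by
\[
\Lambda_i(m)=\max_{\lambda\in\Delta}\log\frac{p^{(\lambda)}(X^m)}{p_i(X^m)},\qquad\Lambda_i(0)=0.
\]
The first two lemmas show that the vector $\Lambda(m)$ can take the place of the empirical divergences.

\begin{lemma}\label{lem:proj}
(a) For every $\Q$ there is a $\lambda$ with $\bD(\P^{(\lambda)})\le\bD(\Q)$.
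(b) For every $m$ and $X^m$ there is a $\lambda$ with $m\bD(\P^{(\lambda)})\le\Lambda(m)$.
\end{lemma}

\begin{proof}
Let $J\subset[M]$ be nonempty and let $z\in\mathbb R^J$. Let $\lambda$ minimize $F(\lambda)=\sum_{k\in J}\lambda_kz_k+\psi(\lambda)$ over the points of $\Delta$ supported on $J$. For $i\in J$, the derivative of $\psi$ at $\lambda$ along the segment to the $i$th vertex is
\[
\int p^{(\lambda)}\log\frac{p_i}{\prod_kp_k^{\lambda_k}}=-D_i(\P^{(\lambda)})-\psi(\lambda).
\]
The corresponding derivative of $F$ is nonnegative, so
\begin{equation}\label{eq:kkt}
D_i(\P^{(\lambda)})\le z_i-F(\lambda),\qquad i\in J.
\end{equation}
For (a), take $J=\{k:D_k(\Q)<\infty\}$ and $z_k=D_k(\Q)$. Then $F\ge0$ by \eqref{eq:var}. If this $J$ is empty, any $\lambda$ works. For (b) with $m\ge1$, take $J=[M]$ and $z_k=-\frac1m\log p_k(X^m)$. Then $F(\lambda)=-\frac1m\log p^{(\lambda)}(X^m)$, so the right side of \eqref{eq:kkt} is $\Lambda_i(m)/m$. The case $m=0$ is trivial.
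\end{proof}

Part (a) shows that tilted distributions suffice in \eqref{eq:G}.

\begin{lemma}\label{lem:max}
There is a constant $C$ such that, for all $N\ge1$, $a$ and $i$,
\[
\P_i\Big(\max_{m\le N}\Lambda_i(m)\ge a\Big)\le C(N+1)^Me^{-a}.
\]
\end{lemma}

\begin{proof}
Fix $m\le N$, $X^m$ and $\lambda$, and let $k$ maximize $p_k(X^m)$. Round all coordinates of $\lambda$ except the $k$th down to multiples of $1/N$, and add the surplus to the $k$th. This does not decrease $\sum_l\lambda_l\log p_l(X^m)$. It moves $\lambda$ by at most $2M/N$ in $\ell^1$, so it changes $m\psi(\lambda)$ by at most a constant $\log C$. Hence $\Lambda_i(m)\ge a$ implies $p^{(\lambda')}(X^m)/p_i(X^m)\ge e^a/C$ for one of at most $(N+1)^M$ grid points $\lambda'$. Each such ratio is a nonnegative $\P_i$-martingale with mean one. The maximal inequality and a union bound complete the proof.
\end{proof}

Constraint \eqref{eq:profile} has no slack to absorb this polynomial factor. A small reduction of the error exponents provides it, uniformly in $t$.

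\begin{lemma}\label{lem:slack}
Given $E$ and $0<\delta<\min E_{ij}$, there is an $\eta>0$ such that, for all $i$, $t$ and $\lambda$ with $G_i(t,E)>0$ and $t\bD(\P^{(\lambda)})\in\cU(E-\delta)$,
\[
tD_i(\P^{(\lambda)})\ge G_i(t,E)+\eta.
\]
\end{lemma}

\begin{proof}
Write $\Q=\P^{(\lambda)}$, and note that $t<K_E$. Let $\epsilon=\min\{\frac12,\delta/(K_E\bar D)\}$ and $\Q'=(1-\epsilon)\Q+\epsilon\P_i$. Convexity gives $t\bD(\Q')\le t\bD(\Q)+\delta$, so $t\bD(\Q')\in\cU(E)$. Therefore
\begin{equation}\label{eq:mix}
G_i(t,E)\le tD_i(\Q')\le(1-\epsilon)\,tD_i(\Q).
\end{equation}
Since $G_i(t,E)>0$, we have $t\bD(\P_i)\notin\cU(E)$. Some $k$ thus satisfies $t(D_k(\P_i)-D_k(\Q))>\delta$. It follows that $t>\delta/\bar D$ and that $\lambda$ lies in the compact set
\[
\{\lambda:\ D_k(\P^{(\lambda)})\le D_k(\P_i)-\delta/K_E\ \text{for some } k\}.
\]
On this set $\P^{(\lambda)}\ne\P_i$. By continuity, $D_i(\P^{(\lambda)})\ge c$ there, for some $c>0$ independent of $t$ and $i$. By \eqref{eq:mix}, $\eta=\epsilon c\delta/\bar D$ works.
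\end{proof}

Fix $E$ and $0<\delta<\frac13\min E_{ij}$. Let $\cT\subset(0,\infty)$ contain a point $t_0$ with $G_1(t_0,E)=\infty$.

\noindent\textbf{\underline{The test:}} At each time $m\in\{\lfloor tn\rfloor:t\in\cT\}$, stop and accept $H_j$ if
\begin{equation}\label{eq:test}
\Lambda_i(m)\ge n(E_{ij}-2\delta)\quad\text{for all } i\ne j.
\end{equation}
If several $j$ qualify, take the smallest. If none does, continue.

\begin{proposition}\label{prop:ach}
For all large $n$, this test satisfies
\begin{align*}
\P_i(\tau>tn)&\le e^{-nG_i(t,E)},&&t\in\cT,\ i\in[M],\\
\P_i(A_j^\tau)&\le e^{-n(E_{ij}-3\delta)},&&i\ne j.
\end{align*}
\end{proposition}

\begin{proof}
Let $n\ge\bar D/\delta$ and $N=\lceil\max\{t_0,K_E\}n\rceil$. Take $t\in\cT$ and $m=\lfloor tn\rfloor$. On $\{\tau>tn\}$ we have $\Lambda(m)/n\in\cU(E-2\delta)$. Lemma~\ref{lem:proj}(b) gives a $\lambda$ with
\[
tn\,\bD(\P^{(\lambda)})\le\Lambda(m)+\bar D,
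\]
so that $t\bD(\P^{(\lambda)})\in\cU(E-\delta)$.

If $G_i(t,E)=\infty$, no such $\lambda$ exists and $\{\tau>tn\}$ is empty. In particular $\tau\le t_0n$. If $G_i(t,E)=0$, there is nothing to prove. Otherwise $t<K_E$, and Lemma~\ref{lem:slack} gives $\Lambda_i(m)\ge n(G_i(t,E)+\eta)-\bar D$ on $\{\tau>tn\}$. By Lemma~\ref{lem:max},
\[
\P_i(\tau>tn)\le C(N+1)^Me^{\bar D-\eta n}\,e^{-nG_i(t,E)}.
\]
The prefactor does not depend on $t$ and tends to zero.

Finally, $A_j^\tau$ implies $\max_{m\le N}\Lambda_i(m)\ge n(E_{ij}-2\delta)$ for $i\ne j$. Lemma~\ref{lem:max} now gives the error bound.
\end{proof}

Take $\cT=(0,\infty)$ and let $\delta$ tend to zero sufficiently slowly with $n$. This gives the sequence of tests asserted in Theorem~\ref{thm:main}, and with it the inclusion ``$\supset$''.

\subsection{Converse: A Change of Measure}

\begin{lemma}\label{lem:com}
Let $t>0$ and let $\Q$ be any distribution.

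(a) If $B_n\in\cF_{\lfloor tn\rfloor}$ and $\liminf-\frac1n\log\P_i(B_n)>tD_i(\Q)$, then $\Q(B_n)\to0$.

(b) If a sequence of tests attains $E$ and $t\bD(\Q)\in\cU(E)$, then $\Q(\tau\le tn)\to0$.
\end{lemma}

\begin{proof}
(a) Choose $a$ strictly between the two sides of the assumed inequality. Let $Z_n$ be the log-likelihood ratio of $\Q$ to $\P_i$ on the first $\lfloor tn\rfloor$ samples. Then
\[
\Q(B_n)\le\Q(Z_n>an)+e^{an}\P_i(B_n).
\]
The first term vanishes by the law of large numbers, and the second by the choice of $a$.

(b) For each $j$ there is an $i\ne j$ with $tD_i(\Q)<E_{ij}$. Apply (a) to $A_j^\tau\cap\{\tau\le tn\}$ and sum over $j$.
\end{proof}

Suppose that $E\in\cR(g)$ and $g_i(t)>G_i(t,E)$ for some $i$ and $t$. Then some $\Q$ has $t\bD(\Q)\in\cU(E)$ and $tD_i(\Q)<g_i(t)$. Part (a) and \eqref{eq:profile} give $\Q(\tau>tn)\to0$, while part (b) gives $\Q(\tau\le tn)\to0$. This contradiction completes the proof of Theorem~\ref{thm:main}.

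For Corollary~\ref{cor:afl}, apply the theorem to profiles that vanish except for $g_i(1)=\gamma$, for $g_i(1)=\infty$, or for $g_i(1)=\gamma$ and $g_i(K)=\infty$. The polynomial bound on $\tau$ holds because $\tau\le K_En$. Two-phase tests come from Proposition~\ref{prop:ach} with $\cT=\{1,K\}$, where $K=\max\{1,K_E\}$ if no cap is prescribed.

\section{Conclusion and Future Work}

The functions $G_i(t,E)$ determine which exponential tail constraints are compatible with given error exponents. A constraint at one time is met optimally with two phases. An exponential moment constrains all times, and its optimal tests can need unboundedly many phases.

Theorems~\ref{thm:main} and~\ref{thm:mom} describe entire regions, whereas Theorems~\ref{thm:afl} and~\ref{thm:momexact} give constants only at the corners and under the stated conditions. The constants on the curved part of the boundary of $\cR^\theta$, and in the excluded lattice cases, are not determined here. Another direction is to let the decision maker choose among several experiments, since the converse would then have to consider a distribution $\Q$ that varies with time.

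\appendix

\subsection{Proof of Theorem~\ref{thm:afl}}

We use the uniform version of the Bahadur--Rao theorem.

\begin{fact}[Petrov \cite{Petrov}]\label{fact:petrov}
Let $Y_1,Y_2,\dots$ be i.i.d., integrable and non-lattice, with $\phi(w)=\log\expe[e^{wY_1}]$ finite on $[0,1]$. Uniformly for $w$ in compact subsets of $(0,1)$,
\[
\P\Big(\sum_{l\le n}Y_l\ge n\phi'(w)\Big)\sim
\frac{e^{-n(w\phi'(w)-\phi(w))}}{w\sqrt{2\pi n\phi''(w)}}.
\]
\end{fact}

By uniformity, the same holds with a strict inequality. Fix $i\ne j$ and drop these subscripts, writing $E=E_{ij}(\gamma)$ and $S=S_{ij}(n)$. The mean of $S$ under $\Q$ is $n(E-\gamma)$. Let $b=n(E-\gamma)+a$ with $a=O(\log n)$. Apply Fact~\ref{fact:petrov} to $-S$ under $\P_j$ with $w$ near $s$, and to $S$ under $\P_i$ with $w$ near $1-s$. Expanding the exponents, with remainder $O(a^2/n)$, gives
\begin{align*}
\P_j(S\le b)&\sim\frac{e^{-n\gamma+sa}}{s\sqrt{2\pi nV}},\\
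\P_i(S>b)&\sim\frac{e^{-nE-(1-s)a}}{(1-s)\sqrt{2\pi nV}}.
\end{align*}
Given $c>0$, choose $a$ so that the last fraction equals $cn^{-1/(2s)}e^{-nE}$, and call the resulting threshold $b_{ij}(c)$. Substitution yields
\begin{equation}\label{eq:BR}
\begin{aligned}
\P_j(S\le b)&\sim(\kappa/c)^\rho e^{-n\gamma},\\
e^b\,\P_i(S>b)&=O(e^{-n\gamma}).
\end{aligned}
\end{equation}

\emph{Sufficiency.} Fix $\epsilon>0$. At time $n$, accept $H_j$ if $S_{ij}(n)>b_{ij}((1+\epsilon)c_{ij})$ for all $i\ne j$. If no $j$ qualifies, continue to time $Kn$ and choose a most likely hypothesis, where $K\ge2$ is an integer with $KD^*>\max E_{ij}(\gamma)$. By \eqref{eq:BR} and a union bound,
\[
\limsup_n e^{n\gamma}\P_j(\tau>n)\le\sum_{i\ne j}\Big(\frac{\kappa_{ij}}{(1+\epsilon)c_{ij}}\Big)^{\rho_{ij}}<1.
\]
By the Chernoff bound, the second phase adds at most $e^{-KnD^*}$ to each error probability, which is negligible. Now let $\epsilon\to0$ slowly.

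\emph{Necessity.} Fix $j$ and put $A=A_j^\tau\cap\{\tau\le n\}$. Since $E_{jk}(\gamma)>\gamma$ for all $k\ne j$, \eqref{eq:afl} gives
\begin{equation}\label{eq:Ac}
\P_j(A^c)\le(1+o(1))e^{-n\gamma}.
\end{equation}
Choose a finite partition of the alphabet on which the $\Q_{ij}$, $i\ne j$, are pairwise different. Let $B_i$ be the event that the cell frequencies of $X^n$ lie within a small fixed distance of those of $\Q_{ij}$. These events are disjoint, and $\Q_{ij}(B_i^c)$ is exponentially small by Hoeffding's inequality.

Fix $i\ne j$, and let $b=b_{ij}(c_{ij})$ and $\varphi=\min\{p_j(x^n),e^bp_i(x^n)\}$. Then
\begin{align*}
&\P_j(A^c\cap B_i)+e^b\,\P_i(A)\ge\int_{B_i}\varphi\\
&\qquad=\P_j(S\le b)+e^b\,\P_i(S>b)-\int_{B_i^c}\varphi.
\end{align*}
We have $\varphi\le e^{sb}p_i(x^n)^sp_j(x^n)^{1-s}$, and \eqref{eq:var} gives $\log\int p_i^sp_j^{1-s}=-sE-(1-s)\gamma$. The last integral is therefore at most
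\[
e^{sa-n\gamma}\Q(B_i^c)=o(e^{-n\gamma}).
\]
By assumption, $\P_i(A)\le(1+o(1))\P_i(S>b)$. With \eqref{eq:BR}, these estimates give
\[
\P_j(A^c\cap B_i)\ge\big((\kappa_{ij}/c_{ij})^{\rho_{ij}}-o(1)\big)e^{-n\gamma}.
\]
Sum over $i\ne j$ and compare with \eqref{eq:Ac}. \qed

\subsection{Proofs of Theorem~\ref{thm:mom} and Corollary~\ref{cor:corner}}

\emph{The region.} We claim that $\cR^\theta=\cR(g)$ for $g_i(t)=\theta(t-1)^+$. Markov's inequality gives ``$\subset$''. If $E\in\cR(g)$, the tests of Theorem~\ref{thm:main} have $\tau\le K_En$. Letting $t\uparrow m/n$ in \eqref{eq:profile} shows that $\P_i(\tau\ge m)\le e^{-\theta(m-n)}$. Hence
\[
\expe_i[e^{\theta\tau}]\le(K_En+1)e^{\theta n}.
\]
Using at index $n$ the test designed for $n-\lceil\sqrt n\rceil$ gives \eqref{eq:mom} without changing the exponents. This proves the claim.

Let $\alpha$ and $\beta$ be the two terms on the left of \eqref{eq:Rtheta}; $\alpha>0$ by \eqref{eq:chernoff}. We have $t\bD(\P^{(\lambda)})\in\cU(E)$ if and only if $t<1/\alpha$. The condition of Theorem~\ref{thm:main} thus says that, for every $\lambda$, $1-1/t\le\beta$ whenever $t<1/\alpha$. This is $\alpha+\beta\ge1$, and Theorem~\ref{thm:mom} follows.

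\emph{Feasibility of $E^*$.} By \eqref{eq:var} and the definition of $s_{ij}^*$, every $\Q$ satisfies
\begin{equation}\label{eq:tangent}
\frac{D_i(\Q)}{E_{ij}^*}+\frac{D_j(\Q)}{\theta}\ge1,\qquad i\ne j,
\end{equation}
with equality at $\Q_{ij}^*$. Taking $j$ to minimize $D_j(\Q)$ verifies \eqref{eq:Rtheta} for $E^*$.

\emph{Maximality.} Consider any tests that attain $E^*$ subject to \eqref{eq:mom}. Fix $i\ne j$, and write $\Q=\Q_{ij}^*$, $t^*=t_{ij}^*$ and $x=D_j(\Q)$. Equality in \eqref{eq:tangent} gives
\[
0<x<\theta,\qquad t^*x=\theta(t^*-1).
\]
For $t$ slightly larger than $t^*$, we thus have $tx<\theta(t-1)$ and, by \eqref{eq:C}, $tx<E_{jk}^*$ for all $k\ne j$. Apply Lemma~\ref{lem:com}(a), with $\P_j$, to $\{\tau>tn\}$ and to $A_k^\tau\cap\{\tau\le tn\}$ for $k\ne j$. We obtain
\begin{equation}\label{eq:typical}
\Q(A_j^\tau\cap\{\tau\le tn\})\to1\quad\text{for every } t>t^*.
\end{equation}
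The same lemma, with $\P_i$, now gives $\liminf-\frac1n\log\P_i(A_j^\tau)\le t^*D_i(\Q)=E_{ij}^*$. So no entry of $E^*$ can be increased.

\emph{Phases.} A test with $r$ phases has stopping times $0=\nu_0\le\dots\le\nu_r=\tau$ such that $\nu_{k+1}$ is $\cF_{\nu_k}$-measurable. Put $a_0=0$ and $a_{k+1}=1+a_kx/\theta$. Then $a_k<t^*$ for all $k$, so we can fix $\epsilon>0$ with $a_r+\epsilon<t^*$. The event
\[
\{\nu_k\le(a_k+\epsilon)n,\ \nu_{k+1}>(a_{k+1}+\epsilon)n\}
\]
belongs to $\cF_{\lfloor(a_k+\epsilon)n\rfloor}$. By \eqref{eq:mom}, its $\P_j$-probability is at most $e^{-n(a_kx+\epsilon\theta)}$. As $\theta>x$, Lemma~\ref{lem:com}(a) shows that its $\Q$-probability vanishes. A union over $k<r$ gives $\Q(\tau\le(a_r+\epsilon)n)\to1$. But $t\bD(\Q)\in\cU(E^*)$ for $t<t^*$, because $tD_i(\Q)<E_{ij}^*$ and $tx<E_{jk}^*$ for all $k\ne j$. This contradicts Lemma~\ref{lem:com}(b).

\emph{SPRTs.} Let $(i,j)=(2,1)$, and suppose that the tests are SPRTs accepting $H_1$ when $S_{21}$ crosses a level $b_n>0$. By \eqref{eq:typical} and the strong law under $\Q$,
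\[
\limsup_n b_n/n\le t^*(D_2(\Q)-x)^+<E_{21}^*.
\]
Fix $\epsilon>0$. With $\P_1$-probability tending to one, the test accepts $H_1$ by time $2n$ and, by integrability, none of the first $2n$ increments exceeds $\epsilon n$. Hence, for large $n$,
\[
\P_2(A_1^\tau)=\expe_1[e^{-S_{21}(\tau)};A_1^\tau]\ge\tfrac12e^{-b_n-\epsilon n}.
\]
For small $\epsilon$ this contradicts the attainment of $E^*$. \qed

\subsection{Proof of Theorem~\ref{thm:momexact}}

Fix $i\ne j$, and drop stars and subscripts where no confusion can arise. Write $L_m=L_{ij}(m)$, let $q$ be the density of $\Q=\Q_{ij}^*$, and let $\expe$ denote expectation under $\Q$. Since $q=e^{(1-s)\theta}p_i^sp_j^{1-s}$, we have
\begin{equation}\label{eq:dens}
p_i/q=e^{-L_1},\qquad e^\theta p_j/q=e^{\rho L_1}.
\end{equation}
So for a stopping time $\sigma$ and an event $B\in\cF_\sigma$ contained in $\{\sigma<\infty\}$,
\begin{equation}\label{eq:wald}
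\begin{aligned}
\P_i(B)&=\expe[e^{-L_\sigma};B],\\
\expe_j[e^{\theta\sigma};B]&=\expe[e^{\rho L_\sigma};B].
\end{aligned}
\end{equation}

The walk has finite positive drift under both $\Q$ and $\P_j$. Thus $T_b=\inf\{m\ge0:L_m>b\}$ has finite mean under both. The first ladder height $W=L_{T_0}$ is at most the last increment. By Wald's identity and \eqref{eq:dens},
\[
\expe[e^{\rho W}]\le\expe\sum_{m=1}^{T_0}e^{\rho(L_m-L_{m-1})}=e^\theta\,\expe[T_0]<\infty.
\]
The variable $W$ is non-arithmetic because $L_1$ is \cite[Ch.~VIII]{Asmussen}. For $w\in\{-1,\rho\}$, the function $b\mapsto\expe[e^{w(L_{T_b}-b)}]$ on $[0,\infty)$ solves the renewal equation for $W$ with forcing term $\expe[e^{w(W-b)};W>b]$. Both forcing terms are almost everywhere continuous. Both are dominated by the one for $w=\rho$, which is bounded, nonincreasing and integrable. They are therefore directly Riemann integrable. The key renewal theorem \cite[Ch.~V]{Asmussen} says that the solution then converges to the integral of the forcing term divided by $\expe[W]$. With \eqref{eq:wald}, this gives, as $b\to\infty$,
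\begin{equation}\label{eq:renewal}
\P_i(T_b<\infty)\sim ue^{-b},\qquad\expe_j[e^{\theta T_b}]\sim ve^{\rho b}.
\end{equation}
The solutions are also locally bounded, so $\bar v=\sup_{b\ge0}\expe[e^{\rho(L_{T_b}-b)}]$ is finite.

The converse rests on the following exact optimality property of $T_b$.

\begin{lemma}\label{lem:onesided}
Let $b\ge0$ and $k_b=\rho(v/u)e^{(1+\rho)b}$. Among all stopping times $\sigma$, the quantity
\[
\expe_j[e^{\theta\sigma}]+k_b\,\P_i(\sigma<\infty)
\]
is minimized by $\sigma=T_b$.
\end{lemma}

\begin{proof}
Put $h(y)=e^{\rho y}+k_be^{-y}$ and
\[
f(y)=\frac{\expe[h(y+W)]-h(y)}{\expe[T_0]}
=\frac{\expe[W]}{\expe[T_0]}\big(\rho ve^{\rho y}-k_bue^{-y}\big).
\]
The function $f$ is increasing and vanishes at $b$. For the walk started at any point $y$, and any level $a$,
\begin{equation}\label{eq:ladder}
\expe^y[h(L_{T_a})]-h(y)=\expe^y\sum_{m<T_a}f\Big(\max_{l\le m}L_l\Big).
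\end{equation}
To see this, let $y=Z_0<Z_1<\cdots$ be the successive record values. The running maximum stays at $Z_k$ for a time with conditional mean $\expe[T_0]$, and $L_{T_a}$ is the first record above $a$. Both sides of \eqref{eq:ladder} therefore equal $\expe[T_0]\sum_k\expe^y[f(Z_k);Z_k\le a]$. The sums converge absolutely, since the expected number of records in $[y,a]$ is finite and $f,h$ are bounded there.

Now start the walk at $0$ and take $a>b$. Put $\bar L_m=\max_{l\le m}L_l$ and $\sigma'=\min\{\sigma,T_a\}$. Apply \eqref{eq:ladder} to the walk restarted at time $\sigma'$. Its running maximum is at most $\bar L_m$, so
\[
\expe[h(L_{T_a})]\le\expe[h(L_{\sigma'})]+\expe\sum_{m<T_a}f(\bar L_m)^+.
\]
The left side and the last term are finite and do not depend on $\sigma$. Equality holds for $\sigma=T_b$: before $T_b$ we have $f(\bar L_m)\le0$, and from $T_b$ on the two running maxima coincide and exceed $b$. Hence
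\[
\expe[h(L_{T_b})]\le\expe[h(L_{\sigma'})].
\]
By \eqref{eq:wald}, the left side is the objective at $T_b$, and the right side is at most $\expe_j[e^{\theta\sigma}]+k_b(\P_i(\sigma<\infty)+e^{-a})$. Let $a\to\infty$.
\end{proof}

\emph{Sufficiency.} Fix $\epsilon>0$. Let $T_{ij}$ be the first time at which $L_{ij}$ exceeds
\[
nE_{ij}^*+\log\frac{u_{ij}}{(1+\epsilon)c_{ij}}.
\]
Stop at $\tau=\min_j\max_{i\ne j}T_{ij}$ and accept a minimizing $j$. By \eqref{eq:renewal},
\begin{align*}
\P_i(A_j^\tau)&\le\P_i(T_{ij}<\infty)\sim(1+\epsilon)c_{ij}e^{-nE_{ij}^*},\\
\expe_j[e^{\theta\tau}]&\le\sum_{i\ne j}\expe_j[e^{\theta T_{ij}}]
\sim e^{\theta n}\sum_{i\ne j}\Big(\frac{\kappa_{ij}^*}{(1+\epsilon)c_{ij}}\Big)^{\rho_{ij}^*}.
\end{align*}
The last sum is below one, so \eqref{eq:mom} holds for large $n$. Let $\epsilon\to0$ slowly.

\emph{Necessity.} Fix $j$. The distributions $\Q_{ij}^*$, $i\ne j$, are distinct. Indeed, suppose that $\Q_{ij}^*=\Q_{kj}^*$, with density $q$. Then \eqref{eq:dens} gives $p_k/q=(p_i/q)^r$ with $r=\rho_{ij}^*/\rho_{kj}^*$. Both ratios have mean one under $q$, and $p_i/q$ is not constant. The strict form of Jensen's inequality forces $r=1$, so $k=i$.

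Given $\epsilon>0$, we can therefore choose a fixed $m_0$ and disjoint events $B_i\in\cF_{m_0}$, $i\ne j$, with $\Q_{ij}^*(B_i)\ge1-\epsilon$, as in Appendix~A. Fix $i\ne j$, and put
\[
A=B_i\cap A_j^\tau,\qquad b=nE_{ij}^*+\log(u/c_{ij}).
\]
By \eqref{eq:typical}, $\Q(A^c)\le\epsilon+o(1)$. Let $\nu=\max\{\tau,m_0\}$ on $B_i$ and $\nu=m_0$ elsewhere. Then $\nu$ is a stopping time and $A\in\cF_\nu$. Define the stopping time
\[
\sigma=\begin{cases}
\nu&\text{on } A,\\
\inf\{m\ge\nu:L_m>b\}&\text{on } A^c,
\end{cases}
\]
which is finite $\P_j$-almost surely. By \eqref{eq:wald},
\[
\P_i(\sigma<\infty)\le\P_i(A_j^\tau)+e^{-b}\Q(A^c)\le(u+\epsilon+o(1))e^{-b}.
\]
We have $\sigma=\nu$ except on $A^c\cap\{\nu<\infty,L_\nu\le b\}$. On that event, the strong Markov property gives $\expe[e^{\rho L_\sigma}\mid\cF_\nu]\le\bar ve^{\rho b}$. Using \eqref{eq:wald} again,
\begin{align*}
\expe_j[e^{\theta\sigma}]&\le\expe_j[e^{\theta\nu}]+\bar ve^{\rho b}\Q(A^c)\\
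&\le\expe_j[e^{\theta\tau};B_i]+e^{\theta m_0}+\bar v(\epsilon+o(1))e^{\rho b}.
\end{align*}
Insert these two bounds and \eqref{eq:renewal} into Lemma~\ref{lem:onesided}. Since $k_be^{-b}=\rho(v/u)e^{\rho b}$, we obtain
\[
\expe_j[e^{\theta\tau};B_i]\ge\big(v-\epsilon(\bar v+\rho v/u)-o(1)\big)e^{\rho b}.
\]
Here $ve^{\rho b}=(\kappa_{ij}^*/c_{ij})^{\rho_{ij}^*}e^{\theta n}$. The $B_i$ are disjoint, so by \eqref{eq:mom} the left sides sum over $i\ne j$ to at most $e^{\theta n}$. Letting $n\to\infty$ and then $\epsilon\to0$ gives the stated condition. \qed

\begin{thebibliography}{99}

\bibitem{Blahut} R.~E. Blahut, ``Hypothesis testing and information theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, 1974.

\bibitem{Tuncel} E.~Tuncel, ``On error exponents in hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{WW} A.~Wald and J.~Wolfowitz, ``Optimum character of the sequential probability ratio test,'' \emph{Ann. Math. Statist.}, vol.~19, 1948.

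\bibitem{LJ16} A.~Lalitha and T.~Javidi, ``Reliability of sequential hypothesis testing can be achieved by an almost-fixed-length test,'' in \emph{Proc. IEEE ISIT}, 2016, arXiv:1605.04851.

\bibitem{LJ20} A.~Lalitha and T.~Javidi, ``On error exponents of almost-fixed-length channel codes and hypothesis tests,'' arXiv:2012.00077, 2020.

\bibitem{ZDB} L.~Zhou, J.~Diao, and L.~Bai, ``Achievable error exponents for two-phase multiple classification,'' arXiv:2210.12736, 2022.

\bibitem{LT} Y.~Li and V.~Y.~F. Tan, ``Second-order asymptotics of sequential hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{Schwarz} G.~Schwarz, ``Asymptotic shapes of Bayes sequential testing regions,'' \emph{Ann. Math. Statist.}, vol.~33, 1962.

\bibitem{CM} I.~Csisz\'ar and F.~Mat\'u\v{s}, ``Information projections revisited,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

\bibitem{GHVK} N.~Grigoryan, A.~Harutyunyan, S.~Voloshynovskiy, and O.~Koval, ``On multiple hypothesis testing with rejection option,'' arXiv:1102.3520, 2011.

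\bibitem{Sason} I.~Sason, ``Moderate deviations analysis of binary hypothesis testing,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{Anderson} T.~W. Anderson, ``A modification of the sequential probability ratio test to reduce the sample size,'' \emph{Ann. Math. Statist.}, vol.~31, 1960.

\bibitem{Lorden76} G.~Lorden, ``2-SPRT's and the modified Kiefer--Weiss problem of minimizing an expected sample size,'' \emph{Ann. Statist.}, vol.~4, 1976.

\bibitem{Lorden77} G.~Lorden, ``Nearly-optimal sequential tests for finitely many parameter values,'' \emph{Ann. Statist.}, vol.~5, 1977.

\bibitem{Poor} H.~V. Poor, ``Quickest detection with exponential penalty for delay,'' \emph{Ann. Statist.}, vol.~26, 1998.

\bibitem{CWAR} E.~Clerico, T.~Wegel, I.~Azangulov, and P.~Rebeschini, ``Time-sensitive anytime-valid testing,'' arXiv:2605.06521, 2026.

\bibitem{CI} S.~Christensen and A.~Irle, ``A general method for finding the optimal threshold in discrete time,'' \emph{Stochastics}, vol.~91, 2019.

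\bibitem{LK} V.~Lungu and I.~Kontoyiannis, ``Finite-sample expansions for the optimal error probability in asymmetric binary hypothesis testing,'' arXiv:2404.09605, 2024.

\bibitem{Petrov} V.~V. Petrov, ``On the probabilities of large deviations for sums of independent random variables,'' \emph{Theory Probab. Appl.}, vol.~10, 1965.

\bibitem{Asmussen} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd~ed. Springer, 2003.

\end{thebibliography}

\end{document}
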